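\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\I}{\mathbf I}
\newcommand{\J}{\mathbf J}
\newcommand{\U}{\mathbf U}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\TT}{\mathbf T}
\newcommand{\bs}{\mathbf r}
\newcommand{\bF}{\mathbb F}
\newcommand{\up}{\Upsilon}
\newcommand{\va}{\varsigma}
\newcommand{\wb}{w_\bullet}
\newcommand{\Di}{\mathcal D^{\imath}_a}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\uw}{\underline{w}}

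\title[A short construction of relative braid group symmetries]{A short construction of relative braid group symmetries of type sAIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shen and Zhang that Lusztig's isomorphisms, conjugated by rank-one quasi $K$-matrices, induce isomorphisms between iquantum supergroups of type sAIII. The proof uses one automorphism of the quantum supergroup, which relates the two summands of each generator $B_j$ and commutes with the relative braid operators. It replaces the verification of rank-two formulas. The same automorphism yields the factorization of the quasi $K$-matrix and the braid relations, with no reduction to rank two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Lusztig's symmetries \cite{Lu93} of a quantum group $\U$ do not in general preserve an iquantum group $\Ui\subset\U$. Kolb and Pellegrini \cite{KP11} conjectured that the braid group of the relative Weyl group nevertheless acts on $\Ui$, and Dobson \cite{Do20} treated type AIII. Wang and Zhang \cite{WZ23} settled all finite types. They conjugate Lusztig's symmetry for a relative simple reflection $\bs_i$ by the rank-one quasi $K$-matrix $\up_i$, an intertwiner that originates in \cite{BW18a,BK19}. For quasi-split types see also \cite{Zh23} and the approach through iHopf algebras in \cite{CLPRW}.

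Shen and Zhang \cite{SZ26} carried this construction over to the quantum supersymmetric pairs of type sAIII of \cite{Sh25,SW25}. There an odd reflection changes the Satake diagram, so the symmetries are isomorphisms between different algebras.

In both \cite{WZ23} and \cite{SZ26} the main work is to show that the conjugate of a generator $B_j=F_j+Y_j$ lies in the iquantum group. For each rank-two subdiagram a polynomial in the generators is proposed and then checked, once on $F_j$ and once on $Y_j$. The checks are repeated for a second family of symmetries, to obtain invertibility.

\subsection{Goal and scope}
Our goal is to prove the theorem of \cite{SZ26} without these checks. We use an automorphism $\phi$ of $\U$, built from the braid operators of two longest elements, for which
\[
\phi(Y_j)=F_j,\qquad \phi\,T'_{\bs_i}=T'_{\bs_i}\,\phi,\qquad x\up_i=\up_i\phi(x)\quad(x\in A).
\]
Here $A$ is the rank-one subalgebra attached to $i$. It follows that $y\mapsto y+\up_i\phi(y)\up_i^{-1}$ is a map of $A$-bimodules. It sends $Y_j$ to $B_j$, and it sends $T'_{\bs_i}(Y_j)$ to the conjugate that we want to understand. So it suffices to know that $Y_j$ and $T'_{\bs_i}(Y_j)$ generate the same $A$-bimodule. By symmetry this reduces to the single statement $T_{\bs_i}(F_j)\in AF_jA$, which involves no quasi $K$-matrix and no coefficients. Invertibility comes with it.

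Several ingredients have precedents. The intertwining relation in Theorem~\ref{thm:A} and the commutation in Lemma~\ref{lem:rankone}(2) are due to Wang and Zhang \cite[Theorem 4.7, Lemma 5.1]{WZ23}. The brackets in Lemma~\ref{lem:F} appear, with their coefficients, in \cite[\S5]{SZ26}. Automorphisms like $\phi$ occur in the construction of universal $K$-matrices \cite{BK19,AV22}, and the distinguished parameter goes back to \cite{DK19}. The new point is the bimodule argument based on the commutation of $\phi$ with $T'_{\bs_i}$. Kolb and Yakimov \cite{KY26} have recently simplified other foundations of the subject by a different method, using star products.

\subsection{Main results}
Let $\Di$ be the set of super Satake diagrams of type sAIII described in \S\ref{sec:satake}. The notation is recalled in Sections~\ref{sec:QG} and~\ref{sec:QSP}.

\begin{maintheorem}[{\cite[Theorem A]{SZ26}}]\label{thm:A}
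Let $\I\in\Di$, let $i$ be a white node, and put $\J=\bs_i\I$.
\begin{enumerate}
\item Each $x\in\Ui(\I)$ determines a unique $x'\in\Ui(\J)$ with
\[
x'\,\up_{i,\J}=\up_{i,\J}\,T'_{\bs_i}(x),
\]
and $\TT'_{i,\I}\colon x\mapsto x'$ is an algebra isomorphism $\Ui(\I)\to\Ui(\J)$.
\item Each $x\in\Ui(\I)$ determines a unique $x''\in\Ui(\J)$ with
\[
x''\,T_{\bs_i}(\up_{i,\I}^{-1})=T_{\bs_i}(\up_{i,\I}^{-1})\,T_{\bs_i}(x),
\]
and $\TT_{i,\I}\colon x\mapsto x''$ is an algebra isomorphism $\Ui(\I)\to\Ui(\J)$.
\item $\TT_{i,\I}=(\TT'_{i,\J})^{-1}$ and $\TT_{i,\J}=(\TT'_{i,\I})^{-1}$.
\end{enumerate}
\end{maintheorem}

In particular, diagrams in one orbit of the relative Coxeter groupoid have isomorphic iquantum supergroups. The method also gives the second theorem of \cite{SZ26}.

\begin{maintheorem}[{\cite[Theorem B]{SZ26}}]\label{thm:B}
The partial quasi $K$-matrix $\up_{\uw}$ of \eqref{eq:partial} does not depend on the reduced expression $\uw$ of $w$, and for the longest element it is the quasi $K$-matrix $\up$. Both families $\TT'_i$ and $\TT_i$ satisfy the braid relations of the relative Coxeter groupoid.
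\end{maintheorem}

Both theorems are proved for all balanced parameters, with correspondingly rescaled braid operators. This includes the distinguished parameter of \cite{SZ26}. The scalars in the odd braid operators printed there need a correction, which is explained in Remark~\ref{rem:signs}.

The proof of Theorem~\ref{thm:A} rests on two published results, both needed to state it: Yamane's isomorphisms (Proposition~\ref{prop:T}) and the existence of the quasi $K$-matrix (Theorem~\ref{thm:K}). We use no lemma of \cite{SZ26}, and no basis or presentation of $\Ui$.

\subsection{Organization}
Section~\ref{sec:QG} recalls the braid operators on $\U$. Section~\ref{sec:QSP} recalls the pairs of type sAIII and introduces $\phi$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:B} in Section~\ref{sec:braid}.

\section{Quantum supergroups}\label{sec:QG}

\subsection{Quantum supergroup of type A}
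Put $\mathbb I_N=\{\frac{1-N}2,\frac{3-N}2,\dots,\frac{N-1}2\}$. The set of nodes is $I=\mathbb I_{m+n-1}$, and $k\sim l$ means $k-l=\pm1$. We record a Dynkin diagram $\I$ of $\gl(m|n)$ as a sequence $(\eta_x)_{x\in\mathbb I_{m+n}}$ of $m$ signs $+1$ and $n$ signs $-1$. It determines a form, simple roots, symmetrizers and parities by
\[
(\epsilon_x,\epsilon_y)=\delta_{xy}\eta_x,\qquad
\alpha_k=\epsilon_{k-\frac12}-\epsilon_{k+\frac12},\qquad
d_k=\eta_{k-\frac12},\qquad
(-1)^{|k|}=\eta_{k-\frac12}\eta_{k+\frac12}.
\]
Let $X=\bigoplus_k\mathbb Z\alpha_k$. The symmetric group $W=\langle s_k\mid k\in I\rangle$ permutes the $\epsilon_x$ and the diagrams, and $w$ carries the form and parity of $\I$ to those of $w\I$. The Coxeter groupoid is the groupoid of this action. For $L\subset I$, let $W_L$ be the parabolic subgroup and $w_L$ its longest element. The element $w_0=w_I$ sends $\epsilon_x$ to $\epsilon_{-x}$.

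Let $\bF$ be the algebraic closure of $\mathbb C(q^{1/2})$. The $X$-graded $\bF$-algebra $\U(\I)$ is generated by $E_k,F_k$ of weights $\pm\alpha_k$, and by $K_\mu$ ($\mu\in X$) and $\varrho$ of weight $0$. Write $K_k=K_{\alpha_k}$. The relations are $K_0=\varrho^2=1$ (with $0\in X$), $K_\mu K_\nu=K_{\mu+\nu}$,
\begin{equation}\label{eq:rel}
K_\mu xK_\mu^{-1}=q^{(\mu,\nu)}x,\qquad
\varrho x\varrho=(-1)^{|x|}x,\qquad
[E_k,F_l]=\delta_{kl}\,d_k\frac{K_k-K_k^{-1}}{q-q^{-1}}
\end{equation}
for $x$ of weight $\nu$, and the quantum Serre relations of \cite{Ya94}. Here $[\ ,\ ]$ is the supercommutator. For $x,y$ of weights $\mu,\nu$ we also put
\[
[x,y]_\pm=xy-(-1)^{|x||y|}q^{\pm(\mu,\nu)}yx .
\]
Let $\U_L^+$ be the subalgebra generated by the $E_k$ with $k\in L$, and let $\U^+=\U_I^+$. There is an involutive anti-isomorphism $\varkappa\colon\U(\I)\to\U(w_0\I)$ with
\[
\varkappa(E_k)=E_{-k},\qquad \varkappa(F_k)=F_{-k},\qquad \varkappa(K_k)=K_{-k}^{-1},\qquad \varkappa(\varrho)=\varrho .
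\]

\subsection{Braid group symmetries on $\U$}

\begin{proposition}[{\cite{Ya99}; see \cite[\S3.2]{BM21}}]\label{prop:T}
There are algebra isomorphisms $T_k\colon\U(\I)\to\U(s_k\I)$ such that $T_k(K_\mu)=K_{s_k\mu}$, $T_k(\varrho)=\varrho$,
\begin{align*}
T_k(E_k)&=-F_kK_k, & T_k(E_l)&=z_{kl}[E_k,E_l]_+ \quad(l\sim k),\\
T_k(F_k)&=-K_k^{-1}E_k, & T_k(F_l)&=z_{kl}[F_l,F_k]_- \quad(l\sim k),
\end{align*}
and $T_k$ fixes the remaining $E_l,F_l$. Here $z_{k,k+1}=1$ and $z_{k,k-1}=(-1)^{|k||k-1|}$, with parities taken in the target. The $T_k$ satisfy the braid relations, and for $k\sim l$
\begin{equation}\label{eq:TT}
T_kT_l(E_k)=E_l,\qquad T_kT_l(F_k)=F_l .
\end{equation}
\end{proposition}

These are the formulas of \cite{BM21} in the generators $e_k=-d_kE_k$ and $f_k=-F_k$. The restrictions on $m,n$ made there do not matter, since $\U(\I)$ is a Levi subalgebra of the algebra attached to any longer sequence.

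We regard the $T_k$ as automorphisms of $\bigoplus_\I\U(\I)$ and usually omit the diagram. Put $T'_k=T_k^{-1}$, and define $T_w$ and $T'_w$ by reduced expressions. Thus $T'_w=T_w^{-1}$ when $w^2=1$. Each $T_w$ acts on weights by $w$ and respects the brackets $[\ ,\ ]_\pm$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item If $w\alpha_k>0$, then $T_w(E_k)\in\U^+$. If $w\alpha_k=\alpha_l$, then $T_w(E_k)=E_l$ and $T_w(F_k)=F_l$.
\item For $k\in L$, define $k^*\in L$ by $w_L\alpha_k=-\alpha_{k^*}$. Then
\[
T_{w_L}T_k=T_{k^*}T_{w_L},\qquad T_{w_L}^{-1}(E_k)=-K_{k^*}^{-1}F_{k^*},\qquad T_{w_L}^{-1}(F_k)=-E_{k^*}K_{k^*}.
\]
\item $\varkappa T_w\varkappa=T'_{w_0ww_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the usual facts, with the usual proofs. Part (1) follows from \eqref{eq:TT} by the induction on length in \cite[8.20]{Ja96}, which takes place in $W$ and does not involve parities.

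For (2), put $w=w_Ls_k=s_{k^*}w_L$. Then $T_{w_L}=T_wT_k=T_{k^*}T_w$ and $w\alpha_k=\alpha_{k^*}$. Now use (1), together with $T_k^{-1}(E_k)=-K_k^{-1}F_k$ and $T_k^{-1}(F_k)=-E_kK_k$.

For (3), compare $\varkappa T_k\varkappa$ and $T_{-k}^{-1}$ on generators. For $l\sim k$, the values $T_k^{-1}(E_l)=T_l(E_k)$ and $T_k^{-1}(F_l)=T_l(F_k)$ are given by \eqref{eq:TT}, and $\varkappa$ exchanges the signs $z_{kl}$ and $z_{-l,-k}$.
\end{proof}

\section{Quantum supersymmetric pairs}\label{sec:QSP}

\subsection{Super Satake diagrams}\label{sec:satake}
Fix $a\in I$ with $a\ge0$. The black nodes form the set $I_\bullet=\{k\in I\mid -a<k<a\}$. The other nodes are white, and the diagram involution is $\tau k=-k$. The set $\Di$ consists of the diagrams for which $\eta_x=\eta_{-x}$ for all $x$, and $\eta_x$ is constant on $-a<x<a$.

Put $\wb=w_{I_\bullet}$ and $\theta=\wb w_0$. Thus $\theta$ fixes $\epsilon_x$ for $-a<x<a$ and sends the other $\epsilon_x$ to $\epsilon_{-x}$. The elements $w_0,\wb,\theta$ fix every $\I\in\Di$, so they are isometries of its form.

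For a white node $i$ put
\[
L_i=I_\bullet\cup\{i,-i\},\qquad \bs_i=w_{L_i}\wb .
\]
If $i\ne\pm a$, then $\bs_i=s_is_{-i}$. If $i=\pm a$, then $\bs_i$ is the transposition of $\pm(a+\frac12)$. In both cases $\bs_i$ is an involution that preserves $\Di$ and commutes with $w_0$ and $\wb$. Moreover $T_{w_{L_i}}=T_{\bs_i}T_{\wb}$.

\subsection{The iquantum supergroup}
Let $\I\in\Di$. Let $C=\U_\bullet\U^{\imath0}$ be the subalgebra of $\U(\I)$ generated by $\varrho$, by the $E_k,F_k$ for black $k$, and by the $K_\mu$ with $\theta\mu=\mu$. For white $k$ put
\begin{equation}\label{eq:B}
B_k=F_k+Y_k,\qquad Y_k=\va_kT_{\wb}(E_{-k})K_k^{-1},\qquad \va_k=-q^{-(\alpha_k,\alpha_k-\theta\alpha_k)/2}.
\end{equation}
The weight of $Y_k$ is $\wb\alpha_{-k}=-\theta\alpha_k$, and $\va_k=\va_{-k}$. For $L=I$ or $L=L_i$, let $\Ui_L$ be the subalgebra generated by $C$ and the $B_k$ with $k\in L$ white. The iquantum supergroup is $\Ui(\I)=\Ui_I$.

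\subsection{Quasi $K$-matrix}
Let $\hgt\mu$ be the sum of the coefficients of the white simple roots in $\mu$. Then $\hgt\theta\mu=-\hgt\mu$. Let $\hU(\I)$ be the algebra of formal sums $\sum_{h\ge h_0}x_h$, where $x_h\in\U(\I)$ has height $h$.

\begin{theorem}[{\cite[Theorem 6.18]{Sh25}, \cite[Theorem 6.9]{SW25}}]\label{thm:K}
Let $L=I$ or $L=L_i$. There is a unique series $\up_L=1+\sum_{\mu\ne0}\up_\mu$, with $\up_\mu\in\U_L^+$ of even weight $\mu$, such that
\[
B_k\up_L=\up_L\,\varkappa(B_{-k})\quad(k\in L\text{ white}),\qquad x\up_L=\up_Lx\quad(x\in C).
\]
Only weights with $\theta\mu=-\mu$ occur. For $L=L_i$ they are integer multiples of $\alpha_i-\theta\alpha_i$.
\end{theorem}

The references write $\sigma\tau$ in place of $\varkappa$. The two maps differ by the automorphism that multiplies $E_k$ and $K_k$ by $(-1)^{|k|}$, and this automorphism fixes every $B_k$.

We write $\up=\up_I$ and $\up_i=\up_{i,\I}=\up_{L_i}$. These series are $1$ plus terms of positive height, so they are invertible in $\hU(\I)$. The series $T_{\bs_i}(\up_i^{-1})$, and identities involving it, are understood weight by weight.

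\begin{remark}[Parameters and normalization]\label{rem:signs}
Choose on each $\I\in\Di$ any balanced parameter $\va'_k=\va'_{-k}\in\bF^\times$. Pick $t_k=t_{-k}$ with $t_k^2=\va'_k/\va_k$ for white $k$, and put $t_k=1$ for black $k$. Let $\Psi$ be the automorphism with $E_k\mapsto t_kE_k$ and $F_k\mapsto t_k^{-1}F_k$ that fixes $K_\mu$ and $\varrho$. It commutes with $\varkappa$ and sends $B_k$ to $t_k^{-1}(F_k+t_k^2Y_k)$. So it carries the iquantum supergroup and the quasi $K$-matrices for $\va$ to those for $\va'$. Theorems~\ref{thm:A} and~\ref{thm:B} for $\va'$ and the operators $\Psi T_{\bs_i}\Psi^{-1}$ are therefore equivalent to the same theorems for $\va$ and $T_{\bs_i}$. We use $\va$ from now on.

The parameter of \cite{SZ26} is $\va_k^\diamond=\sqrt{-1}^{\,|k|}\va_k$. For it we take $t_k=\zeta^{|k|}$ on every Dynkin diagram, where $\zeta^2=\sqrt{-1}$. For even $k$, the operator $\Psi T_k\Psi^{-1}=T_k$ is exactly that of \cite[\S2.4]{SZ26}. For odd $k$, it agrees with the formulas printed there up to a fourth root of unity on each generator.

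Some correction of those formulas is unavoidable. For odd $k$ they combine our $T_k(E_k)$ and $T_k(F_k)$ with $K_k\mapsto-K_k^{-1}$. This respects the last relation in \eqref{eq:rel} only if $d_k$ is unchanged. But with the symmetrizers used here, in \cite{Sh25}, and in the example of \cite[\S3.2]{SZ26}, an odd reflection $s_k$ reverses the sign of $d_k$.
\end{remark}

\subsection{The automorphism $\phi$}
For $\I\in\Di$ and $x\in\U(\I)$ of weight $\mu$, define
\[
\xi(x)=q^{-(\mu,\mu+\theta\mu)/2}\,x\,K_{-\mu-\theta\mu}.
\]
This is an algebra automorphism, by \eqref{eq:rel} and the symmetry of $(\mu,\nu+\theta\nu)$ in $\mu$ and $\nu$. Put
\[
\phi=\xi\,T_{\wb}^{-1}T_{w_0}^{-1},\qquad g=\xi^{-1}T_{\wb}^2 .
\]
The automorphism $\phi$ acts on weights by $\theta$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item For each white $i$, the maps $\xi$, $T_{\wb}$, $T_{w_{L_i}}$, $T_{w_0}$ commute pairwise. In particular $\phi$ commutes with $T'_{\bs_i}=T_{\wb}T_{w_{L_i}}^{-1}$. It also commutes with $T_k$ for black $k$.
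\item $\phi$ is the identity on $C$. For white $k$ we have $\phi(Y_k)=F_k$ and $\phi(F_k)=\varkappa(Y_{-k})$.
\item For $L=I$ or $L=L_i$, we have $\phi(\Ui_L)=\varkappa(\Ui_L)$ and
\begin{equation}\label{eq:int}
x=\up_L\,\phi(x)\,\up_L^{-1}\qquad(x\in\Ui_L).
\end{equation}
\item The maps $\xi$, $T_{\wb}$ and $g$ restrict to automorphisms of $C$ and of $\Ui_L$. They preserve $CF_jC$ for every white $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By its definition, $\xi$ commutes with $T_w$ whenever $w$ commutes with $\theta$. The rest follows from the first formula of Lemma~\ref{lem:T}(2). Indeed, in the chain $I_\bullet\subset L_i\subset I$ each set is stable under the involution $*$ of the larger ones, and $k^*=-k$ for black $k$ in all three.

(2) Put $\phi_0=T_{\wb}^{-1}T_{w_0}^{-1}$, so that $\phi_0(K_\mu)=K_{\theta\mu}$. For black $k$, Lemma~\ref{lem:T}(2) gives $\phi_0(E_k)=K_kE_kK_k$ and $\phi_0(F_k)=K_k^{-1}F_kK_k^{-1}$. The map $\xi$ sends these back to $E_k$ and $F_k$.

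For white $k$, the same lemma gives
\[
\phi_0(Y_k)=-\va_kK_k^{-1}F_kK_{-\theta\alpha_k},\qquad
\phi_0(F_k)=-T_{\wb}^{-1}(E_{-k})K_{-\theta\alpha_k}.
\]
Put $b=(\alpha_k,\alpha_k)$ and $c=(\alpha_k,\theta\alpha_k)$, so that $\va_k=-q^{(c-b)/2}$. The map $\xi$ multiplies both displayed elements on the right by $q^{-(b+c)/2}K_{\alpha_k+\theta\alpha_k}$. Hence $\phi(Y_k)=q^{-b}K_k^{-1}F_kK_k=F_k$. Using Lemma~\ref{lem:T}(3) in the last step, we also get
\[
\phi(F_k)=-q^{-(b+c)/2}\,T_{\wb}^{-1}(E_{-k})K_k=\va_kK_kT_{\wb}^{-1}(E_{-k})=\varkappa(Y_{-k}).
\]

(3) By (2) we have $\phi(B_k)=\varkappa(B_{-k})$, and $\varkappa(C)=C$. Now apply Theorem~\ref{thm:K}.

(4) Let $\beta$ be $\xi^{\pm1}$, or $T_k^{\pm1}$ with $k$ black. The defining formulas show that $\beta(C)=C$ and $\beta(F_j)\in CF_jC$. By (2), $1+\phi^{-1}$ is a map of $C$-bimodules that sends $F_j$ to $B_j$. Since $\beta$ commutes with $\phi$, we get $\beta(B_j)=(1+\phi^{-1})\beta(F_j)\in CB_jC$.
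\end{proof}

\section{Main results}\label{sec:main}

Fix a white node $i$, a diagram $\I\in\Di$, and $\J=\bs_i\I$. Abbreviate
\[
L=L_i,\qquad A=\Ui_L,\qquad T=T'_{\bs_i}\colon\U(\I)\to\U(\J),\qquad \psi=\phi^{-1}T .
\]
Throughout this section $j$ is a white node outside $L$. Then $F_j$ supercommutes with $\U_L^+$, so it commutes with $\up_i$.

\subsection{Rank one}

\begin{lemma}\label{lem:rankone}
\begin{enumerate}
\item $\psi$ maps $A(\I)$ onto $A(\J)$.
\item $\psi(F_j)=T(Y_j)$, and this element commutes with $\up_{i,\J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phi}(1) we have $\psi=\gamma g$, where $\gamma=T_{w_0}T_{w_L}^{-1}$. Apply Lemma~\ref{lem:T}(2) to $L$ and to $I$. This gives
\[
\gamma(E_k)=E_{-k^*},\qquad \gamma(F_k)=F_{-k^*}\qquad(k\in L),
\]
with $*$ the involution of $L$. Also $\gamma(K_\mu)=K_{w_0w_L\mu}$. So $\gamma$ maps $C$ onto $C$ and $\U_L^+$ onto $\U_L^+$. It commutes with $\phi$, so it sends $B_k=(1+\phi^{-1})F_k$ to $B_{-k^*}$ for $k=\pm i$. Together with Lemma~\ref{lem:phi}(4), this proves (1).

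The equality in (2) holds because $\phi$ commutes with $T$. The series $\gamma^{-1}(\up_{i,\J})$ has even terms in $\U_L^+$, so it commutes with $F_j$. It also commutes with $C$, and hence with $g(F_j)\in CF_jC$. Now apply $\gamma$.
\end{proof}

\subsection{The bimodule generated by $F_j$}

\begin{lemma}\label{lem:F}
For every diagram in $\Di$, we have $T_{\bs_i}(F_j)\in AF_jA$.
\end{lemma}

\begin{proof}
Put $M=AF_jA$. For $k=\pm i$ and $v\in M$ of weight $\mu$, formula \eqref{eq:B} gives
\begin{equation}\label{eq:bracket}
[v,F_k]_-+\va_k\,[v,T_{\wb}(E_{-k})]\,K_k^{-1}
=vB_k-(-1)^{|v||k|}q^{(\mu,\alpha_k)}B_kv\ \in M .
\end{equation}

If $j$ is adjacent to neither $i$ nor $-i$, then $T_{\bs_i}(F_j)=F_j$. Otherwise we may assume $j\sim i$. Since $T_{\wb}(E_{-i})\in\U_L^+$, taking $v=F_j$ and $k=i$ in \eqref{eq:bracket} shows that
\[
u:=[F_j,F_i]_-=\pm T_i(F_j)\ \in M .
\]
We have $T_{\bs_i}(F_j)=T_i(F_j)$ except in two situations:
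\[
\text{(a)}\ \ j=a=0,\ i=\pm1;\qquad\qquad \text{(b)}\ \ a\neq0,\ (i,j)=\pm(a,a+1).
\]
We treat these together. In both, $T_{\wb}$ fixes $F_j$. Hence $v:=T_{\wb}(u)$ lies in $M$, by Lemma~\ref{lem:phi}(4).

Put $l=-i$ in (a) and $l=i$ in (b), and let $w=w_Ls_l$. Then $l\sim j$, $w\alpha_l=\alpha_{-i}$ and $w\alpha_j=\wb s_i\alpha_j$. The stabilizer of $\alpha_j$ in $W_L$ is generated by the $s_k$ with $k\not\sim j$, and the corresponding $T_k$ fix $F_j$. So for $y\in W_L$ the element $T_y(F_j)$ depends only on $y\alpha_j$. In particular $T_w(F_j)=T_{\wb}T_i(F_j)=\pm v$. By Lemma~\ref{lem:T}(1),
\[
T_{\bs_i}(F_j)=T_{w_L}(F_j)=\pm T_w\big([F_j,F_l]_-\big)=\pm[v,F_{-i}]_- .
\]
By \eqref{eq:bracket} with $k=-i$, it remains to show that $T_{\wb}([u,E_i])K_{-i}^{-1}\in M$. Up to sign,
\[
[u,E_i]=F_j[E_i,F_i]-q^{-(\alpha_i,\alpha_j)}[E_i,F_i]F_j .
\]
The terms containing $K_i^{-1}$ cancel, so this lies in $\bF F_jK_i$. Therefore $T_{\wb}([u,E_i])K_{-i}^{-1}$ is a multiple of $F_jK_\mu$, where $\mu=-\alpha_{-i}-\theta\alpha_{-i}$. As $\theta\mu=\mu$, it lies in $M$.
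\end{proof}

\begin{corollary}\label{cor:Y}
In $\U(\J)$ we have $A\,T(Y_j)\,A=A\,Y_j\,A$.
\end{corollary}

\begin{proof}
Put $A'=\phi(A(\J))$. Then $A'=\varkappa(A(\J))$ by Lemma~\ref{lem:phi}(3), and $A'=T(A(\I))$ by Lemma~\ref{lem:rankone}(1).

Apply $\varkappa$ to Lemma~\ref{lem:F} for the diagram $\J$ and the node $-j$. By Lemma~\ref{lem:T}(3), this gives $T(F_j)\in A'F_jA'$. Apply $T$ to Lemma~\ref{lem:F} for the diagram $\I$ and the node $j$. This gives $F_j\in A'\,T(F_j)\,A'$. So $A'\,T(F_j)\,A'=A'F_jA'$, and we apply $\phi^{-1}$.
\end{proof}

\subsection{The symmetries $\TT'_i$ and $\TT_i$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define injective algebra homomorphisms $\Lambda\colon\U(\J)\to\hU(\J)$ and $\Phi\colon\U(\I)\to\hU(\J)$ by
\[
\Lambda(y)=\up_{i,\J}\,\phi(y)\,\up_{i,\J}^{-1},\qquad
\Phi(x)=\up_{i,\J}\,T(x)\,\up_{i,\J}^{-1}=\Lambda\psi(x).
\]
Part (1) says exactly that $\Phi(\Ui(\I))=\Ui(\J)$.

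By \eqref{eq:int}, $\Lambda$ is the identity on $A$. So $\Phi(A(\I))=A(\J)$ by Lemma~\ref{lem:rankone}(1), and $1+\Lambda$ is a map of $A$-bimodules. Since $F_j$ commutes with $\up_i$, we have $\Lambda(Y_j)=F_j$. By Lemma~\ref{lem:rankone}(2), we have $\Phi(Y_j)=T(Y_j)$ and $\Phi(F_j)=\Lambda(T(Y_j))$. Thus
\begin{equation}\label{eq:key}
B_j=(1+\Lambda)(Y_j),\qquad \Phi(B_j)=(1+\Lambda)\big(T(Y_j)\big).
\end{equation}
Corollary~\ref{cor:Y} now gives
\[
\Phi(AB_jA)=(1+\Lambda)\big(A\,T(Y_j)\,A\big)=(1+\Lambda)(A\,Y_j\,A)=AB_jA .
\]
The algebra $\Ui$ is generated by $A$ and the subspaces $AB_jA$. This proves (1).

For (2), let $x\in\Ui(\I)$ and $x''\in\Ui(\J)$. Apply $T'_{\bs_i}=T_{\bs_i}^{-1}$, weight by weight, to the equation in (2). It becomes $T'_{\bs_i}(x'')\up_{i,\I}^{-1}=\up_{i,\I}^{-1}x$, that is,
\[
x\,\up_{i,\I}=\up_{i,\I}\,T'_{\bs_i}(x'').
\]
By (1) for the diagram $\J$, this has the unique solution $x''=(\TT'_{i,\J})^{-1}(x)$. This proves (2) and the first equality of (3). The second follows by exchanging $\I$ and $\J$.
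\end{proof}

\begin{remark}
The proof also gives formulas. On $A$ we have $\TT'_i=\psi=\gamma g$. Suppose that $T_{\bs_i}(F_j)=\sum_r x_rF_jy_r$ with $x_r,y_r\in A$. Applying $(1+\Lambda)\psi$ and using \eqref{eq:key}, we get $B_j=\Phi(\sum_r x_rB_jy_r)$, that is,
\[
\TT_i(B_j)=\sum_r x_rB_jy_r .
\]
This explains why, in \cite{WZ23,SZ26}, the polynomial that works for $F_j$ always works for $Y_j$ as well.
\end{remark}

\section{Relative braid group actions}\label{sec:braid}

\subsection{Partial quasi $K$-matrices}
The $\bs_i$ with $i\ge a$ generate a Coxeter group $W^\circ\subset W$ of type B. It fixes the black simple roots, and its longest element is $\theta$. The relative Coxeter groupoid is the groupoid of its action on $\Di$. Along a reduced word in the $\bs_i$, lengths add in $W$ \cite[Theorem 5.9]{Lu76}.

Fix $\J\in\Di$ and a reduced expression $\uw=\bs_{i_1}\cdots\bs_{i_p}$ of $w\in W^\circ$. Put $v_l=\bs_{i_1}\cdots\bs_{i_{l-1}}$, and take $\up_{i_l}$ on the diagram $v_l^{-1}\J$. Following \cite{DK19,WZ23,SZ26}, define
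\begin{equation}\label{eq:partial}
\up_{\uw}=T_{v_p}(\up_{i_p})\cdots T_{v_2}(\up_{i_2})\,T_{v_1}(\up_{i_1}).
\end{equation}
Since lengths add, $v_l\alpha_k>0$ for all $k\in L_{i_l}$. So the terms of $T_{v_l}(\up_{i_l})$ lie in $\U^+$, by Lemma~\ref{lem:T}(1). Their weights are multiples of $v_l(\alpha_{i_l}-\theta\alpha_{i_l})$, which has height $2\hgt(v_l\alpha_{i_l})\ge2$. Hence $\up_{\uw}\in\hU(\J)$ is $1$ plus even terms of height at least $2$.

The uniqueness in Theorem~\ref{thm:K} shows that $\varkappa$ fixes $\up$ and every $\up_i$. By Lemma~\ref{lem:T}(3),
\[
Z_{\uw}:=\varkappa(\up_{\uw})=T'_{v_1}(\up_{i_1})\,T'_{v_2}(\up_{i_2})\cdots T'_{v_p}(\up_{i_p}).
\]
Apply $T'_{v_l}$ to the relation defining $\TT'_{i_l}$, and combine the results for $l=1,\dots,p$. We get
\begin{equation}\label{eq:iterate}
\TT'_{i_1}\cdots\TT'_{i_p}(x)=Z_{\uw}\,T'_w(x)\,Z_{\uw}^{-1}\qquad(x\in\Ui(w^{-1}\J)).
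\end{equation}

\subsection{Factorization and braid relations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
First let $w=\theta$, and put $Z=Z_{\uw}$. We have $T'_\theta=T_{\wb}T_{w_0}^{-1}=\phi g$, and $g$ is an automorphism of $\Ui$. So \eqref{eq:iterate} shows that
\[
z:=Z\phi(y)Z^{-1}-y\ \in\Ui\qquad\text{for all }y\in\Ui .
\]

Let $y\in C$, or let $y=B_k$. Then $\phi(y)$ has only heights $\ge-1$, and $\phi(y)-y$ is homogeneous of height $1$ (possibly zero). As $Z-1$ has only heights $\ge2$, all components of $z$ have positive height. Hence all components of $\phi(z)$ have negative height. But $z=\up\phi(z)\up^{-1}$ by \eqref{eq:int}, and conjugation by $\up$ does not change the component of lowest height. Therefore $z=0$.

So $Z$ satisfies the relations of Theorem~\ref{thm:K} for $L=I$. By uniqueness $Z=\up$, and applying $\varkappa$ gives $\up_{\uw}=\up$.

Now let $w$ be arbitrary. Extend any reduced expression $\uw$ to one of $\theta$ by appending a fixed reduced expression of $w^{-1}\theta$. Then $\up=Z_{\uw}Z'$, where $Z'$ is invertible and does not depend on $\uw$, because the $T'_k$ satisfy the braid relations. Hence $Z_{\uw}$ and $\up_{\uw}$ depend only on $w$.

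By \eqref{eq:iterate}, the product $\TT'_{i_1}\cdots\TT'_{i_p}$ then depends only on $w$. This contains the braid relations for the $\TT'_i$. Those for the $\TT_i$ follow by Theorem~\ref{thm:A}(3).
\end{proof}

\end{document}
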